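\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Un}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Highly connected isospectral manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no assumption of high connectivity makes the rational homotopy type of a closed Riemannian manifold a spectral invariant. For every $r$ there are isospectral $r$-connected homogeneous spaces with different Betti numbers. There is also a formal $r$-connected manifold with torsion-free cohomology which carries metrics isospectral to non-formal $r$-connected manifolds with torsion of any given order. Both results come from an equivariant isospectrality between complex Stiefel manifolds and products of real and quaternionic ones.
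\end{abstract}

\maketitle

\section{Introduction}
How much of the topology of a closed Riemannian manifold is determined by its Laplace spectrum is one of the basic questions of inverse spectral geometry. The first isospectral manifolds that are not homeomorphic were found by Vign\'eras \cite{Vig80} and Ikeda \cite{Ike80}. The two members of each pair have the same universal cover, as do all pairs given by the method of Sunada \cite{Sun85}, so these constructions say nothing about simply connected manifolds.

Two methods have been successful in the simply connected case. The first uses torus actions \cite{Gor94}. It gave the first simply connected examples \cite{Sch99}, and later examples on spheres \cite{Gor01}, in each case as different metrics on one manifold. The second is due to Sutton \cite{Sut02}, and uses subgroups of a compact Lie group that have the same dimension datum in the sense of Larsen and Pink \cite{LaPi90}. With this method An, Yu and Yu \cite{AYY13} proved that simply connected isospectral manifolds need not be homeomorphic. Their manifolds are the quotients of $\SU(4n+2)$ by $\Un(2n+1)$ and by $\Sp(n)\times\SO(2n+2)$, and they are distinguished by $\pi_2$.

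This leaves the question of whether the spectrum determines the topology, or at least the rational homotopy type, once sufficiently many homotopy groups vanish. We have not seen the question stated as a conjecture, and we know of no published answer. We prove that the answer is negative for every degree of connectivity. The spectrum determines neither the Betti numbers, nor the presence of torsion in cohomology, nor formality. The main step is an identity between the equivariant heat traces of complex, quaternionic and real Stiefel manifolds. On a Riemannian submersion with totally geodesic fibers the horizontal and vertical Laplacians commute, and this allows us to exchange one of these fibers for the other without changing the spectrum. The exchange can turn a trivial bundle into one with a non-zero Massey product.

The paper is organized as follows. Section~\ref{sec:results} contains the definitions and the statements, and ends with two examples in low dimensions. All proofs are given in Section~\ref{sec:proofs}.

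\subsection{Notation and conventions}
Manifolds are smooth, closed and connected. The Laplacian $\Delta$ is non-negative and acts on complex valued functions. We write $E_\mu(M)$ for its eigenspace with eigenvalue $\mu$. Two manifolds are \emph{isospectral} if these spaces have equal dimensions for every $\mu$. We make no claim about the spectrum on differential forms. A manifold is \emph{$r$-connected} if $\pi_j$ vanishes for $j\leq r$. The Stiefel manifold of orthonormal $j$-frames in $\mathbb F^N$ is denoted by $V_j(\mathbb F^N)$.

\section{Isospectral bundles: Statement of the results}\label{sec:results}

\subsection{Stiefel manifolds}
Fix integers $n\geq0$ and $k\geq1$, and put $m=n+k$. We consider the homogeneous spaces
\begin{align*}
X&=\Un(2m+1)/\Un(2n+1)=V_{2k}(\C^{2m+1}),\\
Y'&=\Sp(m)/\Sp(n)=V_k(\mathbb H^m),\\
Y''&=\SO(2m+2)/\SO(2n+2)=V_{2k}(\R^{2m+2}).
\end{align*}
We use the inner product $-\tr(AB)$ on $\mathfrak u(2m+1)$, and $-\frac12\tr(AB)$ on $\mathfrak{sp}(m)\subseteq\mathfrak u(2m)$ and on $\mathfrak{so}(2m+2)$. The usual angles on the maximal tori are then orthonormal coordinates. Each of the three spaces gets the corresponding normal homogeneous metric, and $Y=Y'\times Y''$ is the Riemannian product. Both $X$ and $Y$ have dimension $4k(2n+k+1)$.

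In each quotient $G/H$ above, the diagonal block complementary to $H$ is a subgroup commuting with $H$. These subgroups are $\Un(2k)$, $\Sp(k)$ and $\SO(2k)$, and they act freely and isometrically by $l\cdot gH=gl^{-1}H$. We let $L=\Un(k)$ act on $X$ through the embedding
\begin{equation}\label{embedding}
\Un(k)\to\Un(2k),\qquad l\mapsto\diag(l,\bar l),
\end{equation}
and diagonally on $Y$ through the standard inclusions of $\Un(k)$ in $\Sp(k)$ and in $\SO(2k)$.

\begin{theorem}\label{th:Stiefel}
For every $\mu$, the eigenspaces $E_\mu(X)$ and $E_\mu(Y)$ are isomorphic representations of $\Un(k)$.
\end{theorem}

In the terminology of \cite{Sut10}, $X$ and $Y$ are equivariantly isospectral. It is classical that $X$ and $Y'$ are $(4n+2)$-connected, while $Y''$ is $(2n+1)$-connected with $\pi_{2n+2}(Y'')\cong\Z$, see \cite{Jam76}. The Hurewicz theorem gives the following consequence.

\begin{corollary}\label{cor:Betti}
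For every $n\geq0$ there are isospectral $(2n+1)$-connected normal homogeneous spaces $X$ and $Y$ of dimension $8n+8$ with $b_{2n+2}(X)=0$ and $b_{2n+2}(Y)=1$.
\end{corollary}

\begin{remark}
The proof of Theorem~\ref{th:Stiefel} splits a determinant into an even and an odd part. This device is well known in random matrix theory, see \cite{For06,EdLa15}. The comparison of $\Un(2n+1)$ with $\Sp(n)\times\SO(2n+2)$ is due to An, Yu and Yu \cite{AYY13}, whose proof also rests on a determinant identity. In their work the two groups are isotropy groups inside one unitary group. Here the transitive group changes together with the isotropy group, which is what allows the quotients to be highly connected.
\end{remark}

\subsection{Submersions with totally geodesic fibers}
Let $P\to B$ be a principal $L$-bundle with a connection over a Riemannian manifold $B$, and let $L$ act isometrically on a Riemannian manifold $F$. The associated bundle $P\times_LF$ has a \emph{connection metric}. For this metric the horizontal spaces are orthogonal to the fibers, the fibers are isometric to $F$, and the projection to $B$ is a Riemannian submersion. The fibers are totally geodesic, see \cite[Theorem~9.59]{Bes87}.

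\begin{proposition}\label{prop:bundles}
For every principal $\Un(k)$-bundle $P\to B$ with a connection, the manifolds $P\times_LX$ and $P\times_LY$ are isospectral.
\end{proposition}

This follows from Theorem~\ref{th:Stiefel} and the decomposition of the Laplacian given by B\'erard-Bergery and Bourguignon \cite{BBB82}. The use of totally geodesic fibers to produce isospectral manifolds goes back to Gordon \cite{Gor94}.

\subsection{Formality and torsion}
A simply connected manifold is \emph{formal} if its algebra of rational polynomial forms is connected to its rational cohomology by a chain of quasi-isomorphisms of commutative differential graded algebras. On a formal manifold all triple Massey products vanish. We refer to \cite{FOT08} for background.

Recall that $\pi_{2k-1}(\Un(j))\cong\Z$ for $j\geq k$, and that a non-zero element defines a vector bundle on $S^{2k}$ with $c_k\neq0$, see \cite{Bot58}. For $d\geq1$, let $P_d\to S^{2k}$ be the principal $\Un(k)$-bundle whose clutching function is $d$ times a fixed generator. Choose any connection on $P_d$ and the round metric on $S^{2k}$, and define
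$$M_d=P_d\times_LX,\qquad N_d=P_d\times_LY.$$

\begin{theorem}\label{th:main}
Let $n\geq0$ be even and let $k=n+1$. For every $d\geq1$, the manifolds $M_d$ and $N_d$ are isospectral and $(2n+1)$-connected. Furthermore,
\begin{enumerate}[\rm (a)]
\item $M_d$ is diffeomorphic to $S^{2k}\times V_{2k}(\C^{2m+1})$. In particular, it is formal and its integral cohomology is torsion-free.
\item $N_d$ has a non-zero rational triple Massey product, so it is not formal.
\item $H^{2m+2}(N_d;\Z)$ contains an element of order $d$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (c), the manifolds $N_d$ represent infinitely many homotopy types, while their partners are all the same smooth manifold. The metric on $M_d$ depends on $d$, so this does not give an infinite family with a common spectrum.
\end{remark}

\begin{remark}
The examples can be chosen with positive Ricci curvature. The fibers are simply connected and normal homogeneous, so their Ricci curvature is positive \cite{Nas79}. Multiplying the metrics of both fibers by the same constant preserves the conclusion of Theorem~\ref{th:Stiefel}. If the constant is small, both total spaces have positive Ricci curvature, see \cite{Nas79} or \cite[9.70]{Bes87}.
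\end{remark}

\subsection{Examples}
\begin{example}[Dimension sixteen]
For $n=k=1$, the $6$-connected manifold $X=V_2(\C^5)$ is isospectral to the $3$-connected manifold $Y=S^7\times V_2(\R^6)$, where $S^7=\Sp(2)/\Sp(1)$ has its normal metric. The first multiplicities can be computed directly. An irreducible representation $V$ of $G$ contributes $\dim V\cdot\dim V^H$ to the multiplicity of its Casimir eigenvalue, which gives
$$\begin{array}{c|c|c}
\mu&\dim E_\mu(X)&\dim E_\mu(Y)\\ \hline
5&2\,(5\cdot2)=20&4\cdot2+6\cdot2=20\\
8&2\,(10\cdot1)=20&5\cdot1+15\cdot1=20\\
10&24\cdot4=96&(4\cdot2)(6\cdot2)=96\\
12&2\,(15\cdot3)=90&10\cdot3+20\cdot3=90
\end{array}$$
The leading factors $2$ in the middle column account for dual representations.
\end{example}

\begin{example}[Formality in dimension seven]
The eigenfunctions of the normal homogeneous spaces $X/L$ and $Y/L$ are the $L$-invariant eigenfunctions of $X$ and $Y$. Hence these spaces are isospectral. For $n=0$ and $k=1$ they are simply connected of dimension seven, and equal to $\Un(3)/T^2$ and $(\Sp(1)\times\SO(4))/T^2$. With $s$ and $e$ of degree two, the construction of Section~\ref{sec:models} gives the models
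\begin{align*}
X/L&:\ \Q[s,e]\otimes\Lambda(y_1,y_3,y_5),& (dy_1,dy_3,dy_5)&=(e,\,-s^2,\,-s^2e),\\
Y/L&:\ \Q[s,e]\otimes\Lambda(u,v,z),& (du,dv,dz)&=(s^2,\,s^2+e^2,\,es).
\end{align*}
The first is also a model of $S^2\times S^5$, so $X/L$ is formal. Dividing the second by the ideal $(u,s^2)$ is a quasi-isomorphism onto the algebra \eqref{core} below, so $Y/L$ is not formal. The dimension cannot be lowered, since simply connected manifolds of dimension at most six are formal \cite{Mil79}.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Heat kernels of the classical groups}\label{sec:kernels}
Let $G$ be one of $\Un(2m+1)$, $\Sp(m)$ and $\SO(2m+2)$. We label an irreducible representation of highest weight $\lambda$ by $x=\lambda+\rho_G$, where $\rho_G$ is half the sum of the positive roots. Its Casimir eigenvalue is $|x|^2-|\rho_G|^2$. If $d_x$ is its dimension and $\chi_x$ its character, the heat kernel of $G$ with respect to the Haar probability measure is
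\begin{equation}\label{kernel}
K^G_t=e^{t|\rho_G|^2}\sum_xd_x\,e^{-t|x|^2}\chi_x,\qquad t>0.
\end{equation}
We regard class functions as functions of the angles $\varphi=(\varphi_a)$ on the maximal torus. Because of the Gaussian factor, \eqref{kernel} is an entire function of $\varphi$.

To each group we attach a set of exponents $J_G$ and a list of functions $\calB_G$, both of size equal to the rank:
$$\begin{array}{c|c|c|c}
G&\rho_G&J_G&\calB_G\\ \hline
\Un(2m+1)&(m,\dots,-m)&0,1,\dots,2m&e^{i\nu\varphi},\ |\nu|\leq m\\
\Sp(m)&(m,\dots,1)&1,3,\dots,2m-1&\sin\nu\varphi,\ 1\leq\nu\leq m\\
\SO(2m+2)&(m,\dots,0)&0,2,\dots,2m&\cos\nu\varphi,\ 0\leq\nu\leq m
\end{array}$$
Notice that
\begin{equation}\label{rho}
|\rho_{\Un(2m+1)}|^2=|\rho_{\Sp(m)}|^2+|\rho_{\SO(2m+2)}|^2.
\end{equation}

We write $\doteq$ for equality up to a non-zero factor that depends only on the groups, and not on $t$ or the angles. The Weyl denominator is $\delta_G(\varphi)=\det[\beta(\varphi_a)]_{a,\,\beta\in\calB_G}$. By the Vandermonde formula,
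\begin{equation}\label{denominators}
\begin{aligned}
\delta_{\Un(2m+1)}&\doteq\prod_{a<b}\sin\frac{\varphi_a-\varphi_b}2,\\
\delta_{\Sp(m)}&\doteq\prod_a\sin\varphi_a\prod_{a<b}(\cos\varphi_a-\cos\varphi_b),\\
\delta_{\SO(2m+2)}&\doteq\prod_{a<b}(\cos\varphi_a-\cos\varphi_b).
\end{aligned}
\end{equation}
Weyl's integration formula reads $\int_Gf\doteq\int f(\varphi)\,\delta_G(\varphi)^2\,d\varphi$ for class functions $f$, with each angle running over $[-\pi,\pi]$.

Finally, for $j\geq0$ we define entire functions of one variable by
$$\theta_j(\varphi)=\sum_{\nu\in\Z}\nu^je^{-t\nu^2}e^{i\nu\varphi},$$
where $0^0=1$. They satisfy $\theta_j(-\varphi)=(-1)^j\theta_j(\varphi)$. The next lemma is a standard consequence of Weyl's formulas. For us, the point is that the same functions $\theta_j$ occur for all three groups.

\begin{lemma}\label{lemma:kernel}
For each of the three groups,
$$\delta_G(\varphi)\,K_t^G(\varphi)\doteq e^{t|\rho_G|^2}\det\big[\theta_j(\varphi_a)\big]_{a,\,j\in J_G}.$$
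\end{lemma}

\begin{proof}
In all three cases the dimension formula gives $d_x\doteq\det[x_b^{\,j}]_{b,\,j\in J_G}$. The character formulas that we use can be found in \cite[Lecture~24]{FuHa91}. All sums converge absolutely.

For $\Un(2m+1)$, the labels are the strictly decreasing sequences of integers, and $\delta_G\chi_x\doteq\det[e^{ix_b\varphi_a}]$. By the Cauchy--Binet formula,
$$\sum_xe^{-t|x|^2}\det[e^{ix_b\varphi_a}]\,\det[x_b^{\,j}]=\det[\theta_j(\varphi_a)].$$

For $\Sp(m)$, the labels are the integer sequences $x_1>\dots>x_m>0$, and $\delta_G\chi_x\doteq\det[\sin x_b\varphi_a]$. The same argument applies, because for odd $j$
$$\theta_j(\varphi)=2i\sum_{\nu>0}\nu^je^{-t\nu^2}\sin\nu\varphi.$$

For $\SO(2m+2)$, the labels are the integer sequences with $x_1>\dots>x_m>|x_{m+1}|$. Put $\varepsilon_0=1$ and $\varepsilon_\nu=2$ for $\nu>0$. Labels that differ only in the sign of $x_{m+1}$ have the same dimension and eigenvalue. For $x_{m+1}\geq0$, let $\widetilde\chi_x$ be the sum of the one or two corresponding characters. Then
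$$\delta_G\widetilde\chi_x\doteq\varepsilon_{x_{m+1}}\det[\cos x_b\varphi_a]\doteq\det[\varepsilon_{x_b}\cos x_b\varphi_a].$$
Since $\theta_j(\varphi)=\sum_{\nu\geq0}\varepsilon_\nu\nu^je^{-t\nu^2}\cos\nu\varphi$ for even $j$, the Cauchy--Binet formula again gives the result.
\end{proof}

\subsection{Models of principal bundles}\label{sec:models}
Let $G$ be a compact connected Lie group, so that $H^*(BG;\Q)$ is a polynomial algebra on classes $\kappa_i$ of even degree. Let $E\to Q$ be a principal $G$-bundle over a simply connected space of finite type. A rational model of $E$ is obtained from a model of $Q$ by adjoining odd generators $y_i$, where $dy_i$ represents the characteristic class $\kappa_i(E)$, see \cite[Chapter~2]{FOT08}. Quasi-isomorphisms extend to the algebras obtained by such adjunctions. Hence, if $Q$ is formal, then
\begin{equation}\label{model}
H^*(Q;\Q)\otimes\Lambda(y_1,y_2,\dots),\qquad dy_i=\kappa_i(E),
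\end{equation}
is a model of $E$.

We use this in the following situation. Let $H$ and $L$ be commuting closed connected subgroups of $G$, and let $P\to B$ be a principal $L$-bundle. The bundle $P\times_L(G/H)$ is the quotient of $P\times G$ by the free action $(p,g)\cdot(h,l)=(pl,ghl)$ of $H\times L$. It is therefore homotopy equivalent to $(P\times EH\times G)/(H\times L)$. This last space is the principal $G$-bundle over $B\times BH$ obtained by extending the structure group along $H\times L\to G$. When $L$ is trivial and $B$ is a point, we get the usual model of $G/H$.

\subsection{Proof of Theorem~\ref{th:Stiefel}}
Let $G/H$ be one of $X$, $Y'$ and $Y''$. For $\psi\in\R^k$, put $l_\psi=\diag(e^{i\psi_1},\dots,e^{i\psi_k})\in L$, and define
$$Z_{G/H}(t,\psi)=\sum_\mu e^{-t\mu}\tr\big(l_\psi\,|\,E_\mu(G/H)\big).$$
By the Peter--Weyl theorem, $L^2(G/H)$ is the sum of the spaces $V^*\otimes V^H$ over the irreducible representations $V$ of $G$. On each of them $\Delta$ is the Casimir eigenvalue, and $L$ acts on the second factor. Averaging over $H$ is the projection onto $V^H$, so
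\begin{equation}\label{trace}
Z_{G/H}(t,\psi)=\int_HK^G_t(hl_\psi)\,dh\doteq\int K_t^G(\varphi,\widehat\psi)\,\delta_H(\varphi)^2\,d\varphi.
\end{equation}
Here $\varphi$ denotes the angles of $H$, and $\widehat\psi$ those of $l_\psi$ in the complementary block. Thus $\widehat\psi=(\psi,-\psi)$ for $X$, by \eqref{embedding}, and $\widehat\psi=\psi$ for $Y'$ and $Y''$. We define $\calB_H$ and $\delta_H$ as in Section~\ref{sec:kernels}, with $n$ in place of $m$. For $H=\Sp(0)$ there is no integration.

Formula \eqref{trace} extends $Z_{G/H}$ to an entire function of $\psi\in\C^k$. Put
\begin{gather*}
w(\varphi)=\prod_{b=1}^k(\cos\varphi-\cos\psi_b),\\
S=\prod_{b=1}^k\sin\psi_b,\qquad R=\prod_{b<c}(\cos\psi_b-\cos\psi_c).
\end{gather*}
For the moment we restrict to the non-empty open set where no $\psi_b$ is real and $SR\neq0$. There, $w$ is an even function without real zeros. From \eqref{denominators} and the identity $2\sin\frac{\varphi-\psi}2\sin\frac{\varphi+\psi}2=\cos\psi-\cos\varphi$, we obtain
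$$\delta_G(\varphi,\widehat\psi)\doteq D_{G/H}\,\delta_H(\varphi)\prod_aw(\varphi_a),$$
where
\begin{equation}\label{D}
D_X=SR^2,\qquad D_{Y'}=SR,\qquad D_{Y''}=R.
\end{equation}

Write $\Theta(\varphi)$ for the row vector $(\theta_j(\varphi))_{j\in J_G}$. Lemma~\ref{lemma:kernel} turns \eqref{trace} into
$$Z_{G/H}\doteq\frac{e^{t|\rho_G|^2}}{D_{G/H}}\int\det\begin{bmatrix}\Theta(\varphi_a)\\ \Theta(\widehat\psi_b)\end{bmatrix}\frac{\det[\beta(\varphi_a)]_{a,\,\beta\in\calB_H}}{\prod_aw(\varphi_a)}\,d\varphi.$$
Expand the second determinant as a sum over permutations. The first determinant is alternating in the $\varphi_a$, so all terms have the same integral. By linearity in the rows,
\begin{equation}\label{det}
Z_{G/H}\doteq\frac{e^{t|\rho_G|^2}}{D_{G/H}}\det\calM_{G/H},
\end{equation}
where $\calM_{G/H}$ is the square matrix whose rows are
$$\int_{-\pi}^\pi\frac{\beta(\varphi)}{w(\varphi)}\,\Theta(\varphi)\,d\varphi\quad(\beta\in\calB_H)\qquad\text{and}\qquad\Theta(\widehat\psi_b).$$

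We now apply invertible row operations with constant coefficients to $\calM_X$. Replace the functions $e^{i\nu\varphi}$, $|\nu|\leq n$, by $\cos\nu\varphi$, $0\leq\nu\leq n$, and $\sin\nu\varphi$, $1\leq\nu\leq n$. Replace each pair of rows $\Theta(\psi_b)$, $\Theta(-\psi_b)$ by half their sum and half their difference. Recall that $w$ is even and that $\theta_j$ has the parity of $j$. This has two consequences.
\begin{enumerate}[\rm (i)]
\item The $n+1$ cosine rows and the $k$ sums vanish in the columns with $j$ odd. In the $m+1$ columns with $j$ even, they form the matrix $\calM_{Y''}$.
\item The $n$ sine rows and the $k$ differences vanish in the columns with $j$ even. In the $m$ columns with $j$ odd, they form the matrix $\calM_{Y'}$.
\end{enumerate}
Hence $\det\calM_X\doteq\det\calM_{Y'}\det\calM_{Y''}$. Together with \eqref{rho}, \eqref{D} and \eqref{det}, this shows that
$$Z_X(t,\psi)=c\,Z_{Y'}(t,\psi)\,Z_{Y''}(t,\psi)$$
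for a constant $c$ independent of $t$ and $\psi$. Both sides are entire in $\psi$, so the identity holds on all of $\C^k$. Taking $\psi=0$ and letting $t\to\infty$, we find $c=1$, since the three manifolds are connected.

The product $Z_{Y'}Z_{Y''}$ is the equivariant heat trace of $Y$. By uniqueness of the coefficients of a Dirichlet series, the characters of $E_\mu(X)$ and $E_\mu(Y)$ agree on a maximal torus of $L$. The two representations are therefore isomorphic. \qed

\subsection{Proof of Proposition~\ref{prop:bundles}}
Let $F$ be $X$ or $Y$. The fibers of $P\times_LF$ are totally geodesic, so $\Delta$ is the sum of two commuting operators, the horizontal Laplacian $\Delta_h$ and the vertical Laplacian $\Delta_v$, see \cite{BBB82}. Functions on $P\times_LF$ can be identified with $L$-equivariant maps from $P$ to the space of functions on $F$. The decomposition into eigenspaces of $\Delta_v$ is then
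$$L^2(P\times_LF)=\bigoplus_\mu L^2\big(B;\,P\times_LE_\mu(F)\big).$$
Differentiation along horizontal lifts corresponds to the covariant derivative $\nabla$ induced on the vector bundle $P\times_LE_\mu(F)$. Thus $\Delta$ acts on the summand with index $\mu$ as $\nabla^*\nabla+\mu$. By Theorem~\ref{th:Stiefel}, there is an $L$-equivariant unitary map from $E_\mu(X)$ onto $E_\mu(Y)$. It induces a parallel unitary isomorphism of the two vector bundles, which intertwines the operators $\nabla^*\nabla+\mu$. Summing over $\mu$ proves the proposition. \qed

\subsection{Proof of Theorem~\ref{th:main}}
The manifolds are isospectral by Proposition~\ref{prop:bundles}. They are $(2n+1)$-connected, since this is true of the base $S^{2k}=S^{2n+2}$ and of both fibers. Let $W$ be the complex vector bundle of rank $k$ associated with $P_d$. Then $c_k(W)=\gamma s$, where $s$ generates $H^{2k}(S^{2k};\Z)$ and $\gamma\neq0$. Note that $k$ is odd.

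\smallskip
(a) The action of $L$ on $X$ factors through \eqref{embedding}, so $M_d$ is associated with the unitary frame bundle of $W\oplus\overline W$. Since
$$c_k(W\oplus\overline W)=\big(1+(-1)^k\big)\gamma s=0,$$
the clutching function of this bundle is zero in $\pi_{2k-1}(\Un(2k))$. Hence $M_d$ is diffeomorphic to $S^{2k}\times X$. The integral cohomology of $X$ is an exterior algebra on generators of odd degree \cite{Jam76}. It is therefore torsion-free, and $X$ is formal. Both properties pass to the product with a sphere.

\smallskip
(b) We apply Section~\ref{sec:models} with
$$G=\Sp(m)\times\SO(2m+2),\qquad H=\Sp(n)\times\SO(2n+2).$$
The base $S^{2k}\times BH$ is formal, with rational cohomology
$$\Q[s]/(s^2)\otimes\Q[q_1,\dots,q_n,p_1,\dots,p_n,e].$$
Here the $q_i$ are the symplectic Pontryagin classes of the universal quaternionic bundle $\xi$, while the $p_i$ and $e$ are the Pontryagin and Euler classes of the universal oriented bundle $\eta$ of rank $2n+2$. Recall that $p_{n+1}(\eta)=e^2$.

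The principal $G$-bundle corresponds to the pair $\xi\oplus(W\otimes_\C\mathbb H)$ and $\eta\oplus W_\R$. As $2k$ is not divisible by four, the summands coming from $W$ have no Pontryagin classes of positive degree. The Euler class of $\eta\oplus W_\R$ is $\gamma es$. After rescaling the last generator, the model \eqref{model} has odd generators $u_1,\dots,u_m$, $v_1,\dots,v_m$ and $z$, with
$$du_i=q_i,\quad dv_i=p_i\quad(i\leq n),\qquad dv_{n+1}=e^2,\qquad dz=es,$$
and with all other generators closed. Cancel the contractible pairs $(u_i,q_i)$ and $(v_i,p_i)$ for $i\leq n$, and write $v=v_{n+1}$. We are left with the tensor product of an exterior algebra on closed generators and the algebra
\begin{equation}\label{core}
A=\Q[s,e]/(s^2)\otimes\Lambda(v,z),\qquad dv=e^2,\quad dz=es.
\end{equation}
Since $A$ is a retract of this model, it is enough to find a non-zero Massey product in $A$.

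We have $es=dz$ and $s^2=0$, so $\langle e,s,s\rangle$ is defined and is represented by $\pm zs$. Its indeterminacy lies in $eH^*(A)+sH^*(A)$. Assign to $e,s,v,z$ the weights $(1,0)$, $(0,1)$, $(2,0)$, $(1,1)$. The differential preserves weights. The part of $A$ of weight $(1,2)$ is spanned by the cocycle $zs$, which is therefore not exact. The part of weight $(0,2)$ is zero. The part of weight $(1,1)$ is spanned by $z$ and $es$, and is acyclic. Hence the indeterminacy has no component of weight $(1,2)$, and $\langle e,s,s\rangle\neq0$.

\smallskip
(c) Consider the Wang sequence of $Y\to N_d\to S^{2k}$,
$$H^{2m+1}(Y;\Z)\xrightarrow{\ \partial_d\ }H^{2n+2}(Y;\Z)\xrightarrow{\ \iota_!\ }H^{2m+2}(N_d;\Z).$$
The middle group is infinite cyclic, and $\iota_!$ is the Gysin map of the inclusion of a fiber. If $f_d:S^{2k-1}\times Y\to Y$ is the action of the clutching function and $\sigma$ generates $H^{2k-1}(S^{2k-1};\Z)$, then
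$$f_d^*a=1\times a\pm\sigma\times\partial_da.$$
Up to homotopy, $f_d$ is obtained from $f_1$ by composing with a map of degree $d$ on the sphere. Hence $\partial_d=d\cdot\partial_1$.

The computation in (b), with a point in place of $S^{2k}$, shows that $e|_Y$ is non-zero in $H^{2n+2}(Y;\Q)$. On the other hand, $\iota_!(e|_Y)=\pm es$ vanishes in $H^*(N_d;\Q)$. By exactness, $\partial_d\neq0$. Its cokernel is thus a finite cyclic group of order divisible by $d$, and $\iota_!$ embeds this group in $H^{2m+2}(N_d;\Z)$. \qed

\end{document}
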